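\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\AAA}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\bf F}}
\newcommand{\TT}{{\bf T}}
\newcommand{\HH}{{\rm H}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sN}{{\mathcal N}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Acyclic Bundles and Direct Images\\ for Families of Projective Varieties}
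\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The direct image of a vector bundle on a flat family of $n$-dimensional projective varieties is a complex of projective modules in degrees $0,\dots,n$. Eisenbud and Schreyer showed that on projective space every free complex of this length occurs. We determine which complexes occur on an arbitrary family of Cohen--Macaulay varieties over a Noetherian ring. Every direct image of a perfect complex that has the right length is the direct image of a vector bundle. All complexes of this length occur exactly when some class has Euler characteristic $1$, and then the direct image functor has an exact right inverse that commutes with base change.

The reason is that every such family carries enough vector bundles with no cohomology on any fiber to generate the kernel of the direct image functor. In particular, every family of integral curves over a ring has a relative Ulrich bundle. The results fail for nonreduced fibers, and they fail over a complete base.
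\end{abstract}

\section*{Introduction}

Let $A$ be a Noetherian ring, and let $X\subset\PP^k_A$ be a closed subscheme such that the projection
$$
\pi\colon X\to\Spec A
$$
is flat, with geometric fibers that are integral and Cohen--Macaulay of dimension $n\ge1$. If $F$ is a vector bundle on $X$, then Grothendieck's theorem [Mu70, \S5] represents $R\pi_*F$ by a complex
$$
0\to B^0\to B^1\to\cdots\to B^n\to0
$$
of finitely generated projective $A$-modules, which computes the cohomology of $F$ after any base change. The general facts about semicontinuity and jump loci are deduced from the existence of this complex, so one would like to know whether anything more is true of it.

For $X=\PP^n_A$, Eisenbud and Schreyer [ES08] proved that nothing more is true: every free complex of length $n$ is the direct image of a vector bundle. Their proof uses the Koszul complex and the exterior algebra. It gives no information about, say, a varying family of curves of genus $2$. One could transport a multiple of their answer to $X$ with an Ulrich bundle in the sense of [ESW03], but these need not exist, even over a field [An26]. In this paper we answer the question for every $\pi$ as above.

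A \emph{perfect complex} on $X$ or on $\Spec A$ is an object of the derived category that is represented by a bounded complex of vector bundles. It has \emph{amplitude in} $[a,b]$ if this complex can be chosen to vanish outside the degrees $a,\dots,b$. We call a vector bundle $N$ on $X$ \emph{acyclic} if $R\pi_*N=0$. This means that all the cohomology of $N$, including $\HH^0$, vanishes on every fiber. Let $\sN$ be the triangulated subcategory generated by the acyclic bundles in the category $\Perf(X)$ of perfect complexes.

\begin{theorem}[Main Theorem]\label{main}
Let $P$ be a perfect complex on $X$.
\begin{itemize}
\item[(a)] $R\pi_*P=0$ if and only if $P$ belongs to $\sN$.
\item[(b)] $R\pi_*P$ has amplitude in $[0,n]$ if and only if $P$ is isomorphic to a vector bundle in the quotient category $\Perf(X)/\sN$.
\end{itemize}
In particular, the direct images of vector bundles are exactly those direct images of perfect complexes that have amplitude in $[0,n]$.
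\end{theorem}

There is one evident obstruction to realizing all complexes. On a curve of genus $1$ without rational points, for instance, all Euler characteristics have a common factor. This turns out to be the only obstruction.

\begin{theorem}\label{all}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] Some class in $K_0(X)$ has Euler characteristic $1$ on every fiber.
\item[(b)] Every complex of finitely generated projective $A$-modules in degrees $0,\dots,n$ is the direct image of a vector bundle on $X$.
\item[(c)] There is an exact functor $\FF$, from complexes of $A$-modules in degrees $0,\dots,n$ to quasicoherent sheaves on $X$, with a natural isomorphism
$$
R\pi_*\FF(B)\cong B
$$
in the derived category. It commutes with base change, takes complexes of finitely generated modules to coherent sheaves, and takes complexes of finitely generated projective modules to vector bundles.
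\end{itemize}
Without assuming {\rm(a)}, there is an integer $\delta\ge1$ and a functor as in {\rm(c)} with $R\pi_*\FF(B)\cong B^{\oplus\delta}$.
\end{theorem}

Condition (a) holds whenever $\pi$ has a section in its smooth locus. For a constant family the functor is defined over the ground field, and the base need not be affine:

\begin{corollary}\label{constant}
Let $Y$ be a Cohen--Macaulay projective variety of dimension $n\ge1$ over an algebraically closed field $K$, and let $S$ be any $K$-scheme. Every complex of vector bundles on $S$ in degrees $0,\dots,n$ is the direct image of a vector bundle on $Y\times S$.
\end{corollary}

The main point is to construct acyclic bundles. For a curve over a field, bundles without cohomology are the subject of the work of Raynaud [Ra82] and Faltings [Fa93], and they are the twists of the Ulrich bundles of [ESW03]. In higher dimension, \'Alvarez-C\'onsul and King [AK07] used matrices of forms that induce isomorphisms on global sections to construct theta functions on moduli of sheaves. We borrow from them the passage to Kronecker modules.

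These constructions make the cohomology vanish on the complement of a theta divisor in the base. We need the divisor to be empty, and a general choice will not achieve this. Our construction has two steps:
\begin{enumerate}
\item A general matrix of forms whose shape is slightly unbalanced leaves a small module of sections. It behaves well on all fibers at once, because failure now has large codimension.
\item The remaining sections are so independent that every linear map on them is induced by a map of sheaves. We can therefore remove them by writing down an isomorphism.
\end{enumerate}
The bundles obtained in this way have very large rank, and we make no attempt to control it.

Section \ref{matrices} contains the linear algebra behind these steps, and a lemma that gives a meaning to ``general'' over $\ZZ$. In Section \ref{acyclic} we construct the acyclic bundles. Theorems \ref{main} and \ref{all} are proved in Sections \ref{proofmain} and \ref{functor}.

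The last section consists of examples. We recover the deformations of [ES08] on $\PP^n$, find the varieties of complexes as retracts of deformation spaces of bundles on every Cohen--Macaulay variety, and obtain Ulrich bundles on families of curves. We then show that the hypotheses on the fibers and on the base cannot simply be dropped. For a Kodaira fibration, Bogomolov's inequality prevents some complexes from being direct images.

\medbreak
\noindent{\bf Notation:}
The ring $A$ and the map $\pi$ are as above, except in the last two examples. We write $s$ for a geometric point of $\Spec A$, and use a subscript $s$ for restriction to the fiber $X_s$. A subbundle is a locally split subsheaf, and $K_0$ is the Grothendieck group of vector bundles. The relative dualizing sheaf $\omega$ is flat over $A$ and restricts to the dualizing sheaf of each fiber, which is torsion-free of rank $1$. We use cohomology and base change without comment. We also use the fact that a perfect complex has amplitude in $[a,b]$ if and only if its derived fiber at each point has cohomology only in those degrees.

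\section{General Matrices}\label{matrices}

Let $\kappa$ be an algebraically closed field. Let $M_0$, $M_1$ and $T$ be vector spaces over $\kappa$, of dimensions $a\ge1$, $b\ge 1$ and $t$. Suppose we are given subspaces $V\subset\Hom(M_0,M_1)$ and $V'\subset\Hom(T,M_1)$ such that
\begin{itemize}
\item[(i)] $VM_0=M_1$;
\item[(ii)] $a\dim Vx>(a-1)b$ for every nonzero $x\in M_0$;
\item[(iii)] no nonzero element of $T$ is killed by all of $V'$.
\end{itemize}
Here $VY$ denotes the span of the elements $v(y)$ with $v\in V$ and $y\in Y$.

\begin{lemma}\label{stable}
Every subspace $Y\subset M_0\otimes\kappa^l$ satisfies $a\dim VY\ge b\dim Y$. If equality holds, then $Y=M_0\otimes Y'$ for some subspace $Y'\subset\kappa^l$.
\end{lemma}

\begin{proof}
Regard $M=(M_0,M_1)$ as a representation of the Kronecker quiver whose arrows are a basis of $V$. Set $\theta(Y_0,Y_1)=a\dim Y_1-b\dim Y_0$, so that $\theta(M)=0$. Let $(Y_0,Y_1)$ be a nonzero proper subrepresentation of $M$. By (i) we have $\dim Y_0\le a-1$. Thus $\theta(Y_0,Y_1)>0$, trivially if $Y_0=0$ and by (ii) otherwise.

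This says that $M$ is $\theta$-stable in the sense of King [Ki94]. The $\theta$-semistable representations form an abelian category in which $M$ is simple, with endomorphism ring $\kappa$. Therefore every subrepresentation of $M\otimes\kappa^l$ has $\theta\ge0$, and those with $\theta=0$ have the form $M\otimes Y'$. Apply this to $(Y,VY)$.
\end{proof}

For positive integers $j$ and $c$ we set
$$
r=jb+c,\qquad r'=ja,\qquad\hbox{so that}\quad ra-r'b=ac.
$$
Let $H$ be the vector space of maps
$$
\phi\colon T\oplus M_0^r\to M_1^{r'}
$$
given by matrices whose first column has entries in $V'$ and whose other $r$ columns have entries in $V$. Projection from $\ker\phi$ to $M_0^r$ defines a \emph{contraction}
$$
\ker\phi\otimes M_0^*\to\kappa^r.
$$
We say that $\phi$ is \emph{good} if $\phi$ is surjective and the contraction is injective.

\begin{lemma}\label{codim}
The set of maps that are not good has codimension at least
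$$
\min\{ac-b^2,\ \ j-b^2,\ \ ja-t,\ \ j-ca^2-at-a^4\}
$$
in $H$. In particular, this codimension can be made arbitrarily large by choosing first $c$ and then $j$ large enough.
\end{lemma}

\begin{proof}
If $\phi$ is not surjective, then $\lambda\phi=0$ for some nonzero $\lambda=(\lambda_1,\dots,\lambda_{r'})$ with $\lambda_i\in M_1^*$. Let $\Lambda$ be the span of the $\lambda_i$, and set $\ell=\dim\Lambda$. Let $\rho$ be the dimension of the span $\Lambda V\subset M_0^*$ of the composites $\lambda_iv$. By (i) we have $\rho\ge1$. The vectors $\lambda$ with given $\ell$ and $\rho$ form a set of dimension at most $b^2+r'\ell$, and each of them imposes $\rho$ conditions on each of the last $r$ columns of $\phi$. The corresponding maps $\phi$ therefore have codimension at least $r\rho-r'\ell-b^2$.

If $\rho=a$, this number is at least $ac-b^2$. If $\rho<a$, then $\Lambda$ annihilates $Vx$ for some nonzero $x$. In this case (ii) gives $a(b-\ell)>(a-1)b$, that is, $a\ell\le b-1$. Hence $r\rho-r'\ell\ge jb-ja\ell\ge j$, and the codimension is at least $j-b^2$.

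By (iii), killing a given nonzero element of $T$ imposes at least one condition on each row. So the maps that are not injective on $T$ have codimension at least $r'-t$.

Finally, suppose that $\phi$ is injective on $T$ but the contraction is not injective. Write a nonzero element of its kernel as $\sum_{i=1}^l x_i\otimes\xi_i$, where the $x_i\in\ker\phi$ are independent and the $\xi_i\in M_0^*$ are independent. Thus $1\le l\le a$. Since $\ker\phi\cap T=0$, the projections $(x_{i1},\dots,x_{ir})\in M_0^r$ of the $x_i$ are also independent. Let $Y\subset M_0^l$ be the span of the $r$ vectors $(x_{1h},\dots,x_{lh})$. It is a proper subspace, because $(\xi_1,\dots,\xi_l)$ vanishes on it. It is not contained in $M_0\otimes Y'$ for any proper $Y'\subset\kappa^l$, because the projections are independent. By Lemma \ref{stable}, the numbers $y=\dim Y$ and $z=\dim VY$ satisfy $az-by\ge1$.

The tuples $(x_1,\dots,x_l)$ with given $l,y,z$ form a set of dimension at most $at+ry+a^4$. Each tuple imposes at least $z$ conditions on each row of $\phi$, since evaluation of a row on the tuple is a linear map $V'\oplus V^r\to M_1^l$ whose image contains $VY$. The codimension in this case is at least
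$$
r'z-ry-at-a^4=j(az-by)-cy-at-a^4\ge j-ca^2-at-a^4.
$$
This completes the proof.
\end{proof}

Over a ring with small residue fields we can make a general choice only after a finite extension. We will need to control the degree of the extension. Avoidance results of a related kind appear in Gabber--Liu--Lorenzini [GLL15].

\begin{lemma}\label{avoid}
Let $S$ be a scheme of finite type over $\ZZ$. Let $Z\subset S\times\AAA^\mu$ be a closed subset whose fibers over $S$ have codimension greater than $\dim S$ in $\AAA^\mu$. For every sufficiently large $\delta$ there is a ring $R$, free of rank $\delta$ over $\ZZ$, and a point of $\AAA^\mu(R)$ such that the induced map $S\times\Spec R\to S\times\AAA^\mu$ misses $Z$.
\end{lemma}

\begin{proof}
We have $\dim Z\le\mu-1$, so the closure $Z'$ of the image of $Z$ in $\AAA^\mu_\ZZ$ also has dimension at most $\mu-1$. Thus $\dim Z'_\QQ\le\mu-2$, and $Z'$ contains no fiber of $\AAA^\mu_\ZZ\to\Spec\ZZ$. Choose $D$ larger than the degrees of a finite set of equations for $Z'$. For $\alpha\in\ZZ^\mu$ consider the curve
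$$
\gamma\colon\AAA^1_\ZZ\to\AAA^\mu_\ZZ,\qquad u\mapsto\alpha+(u,u^D,\dots,u^{D^{\mu-1}}).
$$
The vectors $\alpha$ for which $\gamma_\QQ$ meets $Z'_\QQ$ lie in the image of a map from $Z'_\QQ\times\AAA^1$, which is not dense. Choose $\alpha$ outside this image.

For each prime $p$, some equation $f$ of $Z'$ is nonzero modulo $p$. Then $f\circ\gamma$ is nonzero modulo $p$ as well, because distinct monomials of degree less than $D$ give distinct powers of $u$. It follows that $\gamma^{-1}(Z')$ is a finite set of closed points. Suppose that $\delta$ exceeds their degrees over the prime fields. By the Chinese Remainder Theorem there is a monic $g\in\ZZ[u]$ of degree $\delta$ that is irreducible modulo each of the finitely many primes involved. Take $R=\ZZ[u]/(g)$, with the point given by $\gamma$.
\end{proof}

\section{Acyclic Bundles}\label{acyclic}

Let $\sL$ be either $\sO_X$ or $\omega$. For a perfect complex $P$ we write
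$$
\HH^i_s(P)=\HH^i(X_s,P_s\otimes\sL_s).
$$
A vector bundle $E$ is \emph{$\sL$-acyclic} if all the groups $\HH^i_s(E)$ vanish. By Serre duality, $E$ is $\omega$-acyclic if and only if $E^*$ is acyclic. We call $E$ \emph{positive} if $\HH^i_s(E)=0$ for all $s$ and all $i>0$. In this case
$$
\Gamma(E):=\pi_*(E\otimes\sL)
$$
is a finitely generated projective module whose formation commutes with base change.

\begin{theorem}\label{enough}
Let $P$ be a perfect complex with amplitude in $[0,h]$, and suppose that $\HH^0_s(P)=0$ for all $s$. There is an $\sL$-acyclic bundle $N$ and a morphism $P\to N$ in the derived category such that
$$
\HH^0(P\otimes^L\kappa(x))\to N\otimes\kappa(x)
$$
is injective for every point $x\in X$.
\end{theorem}

The scheme $X$ and the complex $P$ are defined over a finitely generated subring of $A$. Flatness and the conditions on the fibers hold over a large enough such subring [EGA, \S\S8, 11.2, 12.2], and the conclusion is preserved by base change. For the proof we may therefore assume that
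$$
A\hbox{ is finitely generated over }\ZZ\hbox{ and }\Spec A\hbox{ is connected.}\leqno{(*)}
$$

\medbreak
\noindent{\bf Bundles with Independent Sections}

Fix $m$ such that $\sL_s$ is $m$-regular for all $s$. For $e\ge1$ set
$$
M_0=\Gamma(\sO(m)),\qquad M_1=\Gamma(\sO(m+e)),
$$
and let $a$ and $b$ be their ranks. On each fiber, let $V$ be the space of maps $M_0\to M_1$ given by forms of degree $e$. Condition (i) of Section \ref{matrices} holds by regularity. Since $X_s$ is integral and $\sL_s$ is torsion-free, $\dim Vx$ is the value of the Hilbert function of $X_s$ in degree $e$, for every nonzero $x$. For $e\gg0$, independently of $s$, this value is $\chi(\sO_{X_s}(e))$. As $\sL_s$ has rank $1$, the ratio of this number to $b=\chi(\sL_s(m+e))$ tends to $1$. Thus for all $e\gg0$ we have $b>a$, and (ii) holds on every fiber. We call such an $e$ \emph{admissible}.

\begin{proposition}\label{independent}
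Assume $(*)$. Let $d\colon P^0\to P^1$ be a map of vector bundles such that $P^0$ is positive and $\HH^0_s(d)$ is injective for all $s$. Let $e$ be admissible, and suppose that $(P^1)^*(m+e)$ is globally generated. Given positive integers $\nu$ and $C$, there is an exact sequence of vector bundles
$$
0\to E\to (P^0)^{\delta}\oplus\sO(m)^{\delta r}\xrightarrow{\ \Phi\ }\sO(m+e)^{\delta r'}\to0,
$$
with $\delta\equiv1$ and $r\equiv r'\equiv0$ modulo $\nu$, that has the following properties.
\begin{itemize}
\item[(1)] The restriction of $\Phi$ to each copy of $P^0$ factors through $d$.
\item[(2)] The bundle $E$ is positive, and $U=\Gamma(E)$ has rank at least $C$.
\item[(3)] Every $A$-linear map $U\to M_1$ is induced by a map $\sO(m)^{\delta r}\to\sO(m+e)$.
\item[(4)] There is a projective quotient $Q$ of $A^{\delta r}$ such that the induced map $q\colon E\to\sO(m)\otimes Q$ has $\Gamma(q)=0$, and has rank at least $\rank U+C$ at every point of $X$.
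\end{itemize}
\end{proposition}

\begin{proof}
Choose maps $g_i\colon P^1\to\sO(m+e)$, finite in number, that generate $(P^1)^*(m+e)$. Together they embed $P^1$ as a subbundle of a sum of copies of $\sO(m+e)$. On a fiber, a section of $P^0_s\otimes\sL_s$ that is killed by all the $g_id$ is therefore killed by $d$, and hence is zero. So condition (iii) holds on each fiber, with $T=\Gamma(P^0)$ and with $V'$ the span of the $g_id$. Let $t=\rank T$.

With $r=jb+c$ and $r'=ja$, consider the maps
$$
P^0\oplus\sO(m)^r\to\sO(m+e)^{r'}
$$
whose entries are linear combinations of the $g_id$ in the first column, and of the monomials of degree $e$ in the others. Treat the coefficients as coordinates on $\AAA^\mu_\ZZ$. Let $Z\subset\Spec A\times\AAA^\mu$ be the closed set where either the induced map on sections is not good, or the map of bundles on the fiber is not surjective.

Over each $s$ the space $\AAA^\mu$ maps linearly onto the space $H$ of Section \ref{matrices}, so Lemma \ref{codim} bounds the codimension of the first kind of failure. An $r'\times r$ matrix drops rank at a given point of $X_s$ in codimension $r-r'+1$. Since $r-r'\ge j$, the second kind of failure has codimension at least $j+1-n$. Choose first $c$ and then $j$, both divisible by $\nu$, so large that the fibers of $Z$ have codimension greater than $\dim A$, and so that
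$$
ac\ge C,\qquad j\ge(a+1)(t+ac)+C.
$$

Lemma \ref{avoid} gives a point avoiding $Z$ with values in a ring $R$ that is free over $\ZZ$ of rank $\delta\equiv1\pmod\nu$. This point is a surjection of bundles on $X\times\Spec R$. Let $\Phi$ be its push-forward to $X$, and let $E=\ker\Phi$. Then (1) is clear. The map $\Gamma(\Phi)$ is surjective, so $E$ is positive and
$$
\rank U=\delta(t+ac).
$$
This proves (2).

The contraction $U\otimes_AM_0^*\to(A\otimes R)^r$ is a map of projective modules over $A\otimes R$ that is injective on every fiber. It is therefore a split injection
$$
U\otimes_AM_0^*\to A^{\delta r}
$$
of $A$-modules. Dualizing, we see that $\Hom(U,M_0)$ is generated by the $\delta r$ coordinate projections. The monomials of degree $e$ give a surjection from a sum of copies of $M_0$ onto $M_1$, and $U$ is projective. This proves (3).

Let $Q$ be the cokernel of the contraction. The map $\Gamma(q)\colon U\to M_0\otimes Q$ is adjoint to the zero map $U\otimes M_0^*\to Q$. The kernel of the projection from $(P^0)^\delta\oplus\sO(m)^{\delta r}$ to $\sO(m)\otimes Q$ has rank $\delta\rank P^0+a\rank U$. Hence the rank of $q$ at any point is at least
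$$
\rank E-\delta\rank P^0-a\rank U=\delta(r-r')-a\rank U\ge\rank U+C,
$$
which proves (4).
\end{proof}

\medbreak
\noindent{\bf Removing the Remaining Sections}

Since $M_1$ is projective of positive rank, there is a finitely generated projective module $M'$ and an integer $\nu\ge1$ with
$$
M_1\otimes M'\cong A^\nu;\leqno{(**)}
$$
see [Ba68, IX.4].

\begin{proof}[Proof of Theorem \ref{enough}]
Represent $P$ by a complex of bundles
$$
P^0\xrightarrow{\ d\ }P^1\to\cdots.
$$
We may embed $P^0$ as a subbundle of a sum of copies of $\sO(m')$ with $m'\gg0$, and push out along this embedding. Thus we may assume that $P^0$ is positive. The kernel of $\HH^0_s(d)$ is $\HH^0_s(P)=0$, so Proposition \ref{independent} applies for large $e$. Use it with $C=\dim X+1$ and with $\nu$ as in $(**)$.

Set $W=M'\otimes U$. Then $U^\nu\cong M_1\otimes W$, and $\rank W\le\nu\rank U$. Because $W$ is a summand of a free module, (3) gives a map
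$$
\Theta\colon(\sO(m)^{\delta r})^\nu\to\sO(m+e)\otimes W
$$
that induces an isomorphism $\Gamma(E^\nu)\to M_1\otimes W$.

The map of bundles $E^\nu\to\sO(m+e)\otimes W$ need not be surjective. By (4), however, we may add to it any map $\Psi\circ q^\nu$, with
$$
\Psi\colon\sO(m)\otimes Q^\nu\to\sO(m+e)\otimes W,
$$
without changing its effect on sections. Let $\Psi$ be a linear combination, with indeterminate coefficients, of the products of monomials of degree $e$ with generators of $\Hom(Q^\nu,W)$. At any point of $X$, the map $q^\nu$ is injective on a subspace of dimension $\rank W+C$. On this subspace $\Theta+\Psi q^\nu$ is an arbitrary linear map. So it fails to be surjective at that point only in codimension greater than $C$.

Apply Lemma \ref{avoid} with $S=X$, and push forward from the resulting extension, of degree $\delta'$ say. We obtain a surjection
$$
E^{\nu\delta'}\to\sO(m+e)\otimes W^{\delta'}
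$$
of positive bundles that is an isomorphism on sections. Its kernel $N$ is $\sL$-acyclic.

This surjection is the restriction of a map, zero on all copies of $P^0$, that is defined on
$$
F^0=\bigl((P^0)^\delta\oplus\sO(m)^{\delta r}\bigr)^{\nu\delta'}.
$$
Combining that map with the copies of $\Phi$, we present $N$ as the kernel of a surjection of bundles $F^0\to F^1$. By (1), its restriction to the first copy of $P^0$ factors through $d$. The inclusion of this copy therefore extends to a map of complexes
$$
\begin{matrix}
P^0&\longrightarrow&P^1&\longrightarrow&P^2&\longrightarrow\cdots\\
\downarrow&&\downarrow&&\downarrow&\\
F^0&\longrightarrow&F^1&\longrightarrow&0.&
\end{matrix}
$$
The lower row represents $N$, and the left vertical map is injective at every point. This is the required morphism.
\end{proof}

We now drop the assumption $(*)$.

\begin{corollary}\label{subquotient}
Let $G$ be a vector bundle on $X$.
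\begin{itemize}
\item[(a)] $G$ is a subbundle of an acyclic bundle if and only if $\HH^0(X_s,G_s)=0$ for all $s$.
\item[(b)] $G$ is a quotient of an acyclic bundle if and only if $\HH^n(X_s,G_s)=0$ for all $s$.
\end{itemize}
\end{corollary}

\begin{proof}
The conditions are necessary because $\HH^0$ is left exact and $\HH^n$ is right exact on each fiber. For the converse in (a), apply Theorem \ref{enough} to $G$ with $\sL=\sO_X$. For (b), apply it to $G^*$ with $\sL=\omega$, and dualize.
\end{proof}

\section{Perfect Complexes; Proof of Theorem \ref{main}}\label{proofmain}

Theorem \ref{enough} lets us shorten a perfect complex from either end.

\begin{lemma}\label{shorten}
Let $P$ be a perfect complex with amplitude in $[a,b]$, where $a<b$.
\begin{itemize}
\item[(a)] If $\HH^a(X_s,P_s)=0$ for all $s$, then there is an acyclic bundle $N$ and a distinguished triangle $P'\to P\to N[-a]$ in which $P'$ has amplitude in $[a+1,b]$.
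\item[(b)] If $\HH^{n+b}(X_s,P_s)=0$ for all $s$, then there is an acyclic bundle $N$ and a distinguished triangle $N[-b]\to P\to P'$ in which $P'$ has amplitude in $[a,b-1]$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply Theorem \ref{enough} to $P[a]$ with $\sL=\sO_X$, and complete the resulting map to a triangle. At each point of $X$, the long exact sequence shows that the derived fiber of $P'$ has cohomology only in degrees $a+1,\dots,b$.

For (b), the dual complex $P^*$ has amplitude in $[-b,-a]$. By Serre duality, $\HH^{-b}(X_s,P_s^*\otimes\omega_s)=0$ for all $s$. The same argument with $\sL=\omega$ gives a triangle $P''\to P^*\to N'[b]$, where $N'$ is $\omega$-acyclic and $P''$ has amplitude in $[-b+1,-a]$. Its dual is the triangle we want.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The functor $R\pi_*$ vanishes on $\sN$, so it factors through $\Perf(X)/\sN$. It takes vector bundles to complexes with amplitude in $[0,n]$. This proves both ``if'' statements.

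Suppose that $R\pi_*P=0$ and that $P$ has amplitude in $[a,b]$. The complex $P'$ in Lemma \ref{shorten} has the same direct image as $P$, so we can apply part (a) of the lemma $b-a$ times. We arrive at a shift of a vector bundle, and this bundle is acyclic. Thus $P\in\sN$.

Now suppose that $R\pi_*P$ has amplitude in $[0,n]$, so that $\HH^i(X_s,P_s)=0$ for $i<0$ and for $i>n$. Choose $a\le0\le b$ such that $P$ has amplitude in $[a,b]$. As long as $a<0$ we can apply part (a) of the lemma. After that, as long as $b>0$, we can apply part (b). Each step is an isomorphism in $\Perf(X)/\sN$. The final complex has amplitude in $[0,0]$, so it is a vector bundle.
\end{proof}

\begin{remark}
The Cohen--Macaulay hypothesis enters only through the case $\sL=\omega$. Theorem \ref{main}(a) and Corollary \ref{subquotient}(a) therefore hold for all flat projective families with geometrically integral fibers of dimension $n\ge1$.
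\end{remark}

\section{A Right Inverse for the Direct Image}\label{functor}

We first construct a substitute for the Koszul complex on $\PP^n$.

\begin{proposition}\label{unit}
If some class in $K_0(X)$ has Euler characteristic $1$ on every fiber, then there is a vector bundle $G_0$ on $X$ with $R\pi_*G_0\cong A$.
\end{proposition}

\begin{proof}
As before we may assume $(*)$. We use the notation of Section \ref{acyclic} with $\sL=\sO_X$. We also use three facts about $K_0(A)$, for which see [Ba68, IV and IX]. Classes of rank $0$ are nilpotent. Every class of rank greater than $\dim A$ is the class of a projective module (Serre). Two projective modules of rank greater than $\dim A$ with the same class are isomorphic (Bass).

By the projection formula, the image of $R\pi_*\colon K_0(X)\to K_0(A)$ is an ideal. It contains a class of rank $1$, which is a unit, so it contains $1$. Every class in $K_0(X)$ is a difference of classes of positive bundles. Indeed, embed a bundle as a subbundle of a positive bundle, pass to the quotient, and repeat; after $n$ steps the quotient is positive. So there are positive bundles $P_+$ and $P_-$ with
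$$
[\Gamma(P_+)]-[\Gamma(P_-)]=1.
$$

Choose an admissible $e$ such that both $P_\pm^*(m+e)$ are globally generated, and choose $M'$ and $\nu$ as in $(**)$. Set $P^0=P_+\oplus P_-^{\nu-1}$, so that $[\Gamma(P^0)]\equiv1$ modulo $\nu K_0(A)$. Apply Proposition \ref{independent} to the identity map of $P^0$, with this $\nu$ and with $C>1+b\dim A$. The congruences on $\delta$, $r$ and $r'$ give
$$
[U]=\delta\bigl([\Gamma(P^0)]+r[M_0]-r'[M_1]\bigr)=1+\nu\xi=1+[M_1]\cdot[M']\xi
$$
for some $\xi\in K_0(A)$. The class $[M']\xi$ has rank greater than $\dim A$, so it is the class of a projective module $W$. It follows that $U\cong A\oplus(M_1\otimes W)$.

By Proposition \ref{independent}(3), the projection $U\to M_1\otimes W$ is induced by a map $E\to\sO(m+e)\otimes W$. Regarded as a complex in degrees $0$ and $1$, this map has direct image $A$. Theorem \ref{main} replaces it by a vector bundle.
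\end{proof}

Without the hypothesis of Proposition \ref{unit}, we can still choose a projective module $M''$ with $\pi_*\sO(m)\otimes M''\cong A^\delta$ for some $\delta\ge1$, where $m\gg0$, and take $G_0=\sO(m)\otimes M''$. From now on let $G_0$ be any vector bundle with $R\pi_*G_0\cong A^\delta$.

\begin{proposition}\label{koszul}
There are exact sequences of vector bundles
$$
0\to G_{p+1}\to N_p\to G_p\to0\qquad(0\le p<n)
$$
in which $N_p$ is acyclic. Moreover $R\pi_*G_p\cong A^\delta[-p]$ for $0\le p\le n$.
\end{proposition}

\begin{proof}
Suppose that $G_p$ has been constructed and that $p<n$. Then $\HH^n$ of $G_p$ vanishes on every fiber, so Corollary \ref{subquotient}(b) provides $N_p$. The kernel has direct image $R\pi_*G_p[-1]$.
\end{proof}

Set $N_n=G_n$. Splicing these sequences gives a resolution
$$
N_\bullet\colon\quad 0\to N_n\to N_{n-1}\to\cdots\to N_0
$$
of $G_0$, in which we give $N_j$ the cohomological degree $-j$. Let $B$ be a complex of $A$-modules in degrees $0,\dots,n$, and let $\TT(B)$ be the total complex of $B\otimes_AN_\bullet$. We define
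$$
\FF(B)=\coker\bigl(\TT(B)^{-1}\to\TT(B)^0\bigr)
=\coker\Bigl(\bigoplus_{p=0}^{n-1} B^p\otimes N_{p+1}\to\bigoplus_{p=0}^n B^p\otimes N_p\Bigr).
$$

\begin{proposition}\label{inverse}
The functor $\FF$ is exact and commutes with base change. The sheaf $\FF(B)$ has a natural filtration with quotients $B^p\otimes G_p$, and there is a natural isomorphism $R\pi_*\FF(B)\cong B^{\oplus\delta}$.
\end{proposition}

\begin{proof}
Cokernels commute with base change. Let $\TT^{\le0}(B)$ be the quotient complex of $\TT(B)$ formed by the terms of degree at most $0$. Since the $N_j$ are flat over $A$, it is an exact functor of $B$. If $B$ consists of a single module $B^p$, then $\TT^{\le0}(B)$ is
$$
B^p\otimes(N_n\to\cdots\to N_p).
$$
This is a resolution of $B^p\otimes G_p$, because the $G_j$ are flat over $A$. A general $B$ is filtered by subcomplexes whose successive quotients are single modules. Hence $\TT^{\le0}(B)$ is always a resolution of $\FF(B)$. Exactness and the filtration follow.

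The terms of $\TT(B)$ of positive degree are sums of sheaves $B^p\otimes N_j$ with $j<p\le n$. Here $N_j$ is acyclic, so these sheaves have zero direct image by the projection formula. Therefore
$$
R\pi_*\FF(B)\cong R\pi_*\TT^{\le0}(B)\cong R\pi_*\TT(B)\cong B\otimes^L_AR\pi_*G_0\cong B^{\oplus\delta},
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all} and Corollary \ref{constant}]
The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are immediate. The filtration in Proposition \ref{inverse} shows that $\FF(B)$ is coherent when the $B^p$ are finitely generated, and is a vector bundle when they are also projective. This gives the last statement of the theorem. If (a) holds we may take $\delta=1$ by Proposition \ref{unit}, and (c) follows.

In the situation of the corollary, the structure sheaf of a smooth point of $Y$ is a perfect complex with Euler characteristic $1$. So $N_\bullet$ exists on $Y$, with $\delta=1$. The definition of $\FF$ and the proof of Proposition \ref{inverse} apply without change to complexes of sheaves on $S$.
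\end{proof}

\section{Examples}

\begin{example}[\bf Projective Space]
Multiplying the differential of $B$ by a variable $t$ gives a complex over $A[t]$. Applying $\FF$ gives a family of sheaves on $X$, filtered by the constant families $B^p\otimes G_p$. Its fiber at $t=1$ is $\FF(B)$, and its fiber at $t=0$ is $\bigoplus_pB^p\otimes G_p$.

On $\PP^n_A$ the Koszul complex supplies the sequences of Proposition \ref{koszul}, with $G_p=\Omega^p$ and $N_p=\bigwedge^{p+1}(\sO(-1)^{n+1})$. Thus any complex of finitely generated modules in degrees $0,\dots,n$ is the direct image of a deformation of $\bigoplus_pB^p\otimes\Omega^p$, as predicted by the last conjecture of [ES08]. This case needs only Proposition \ref{inverse}. Theorem \ref{all} shows that the same statement holds on every family satisfying its condition (a), with $G_p$ in place of $\Omega^p$.
\end{example}

\begin{example}[\bf Variety of Complexes]
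Let $Y$ and $K$ be as in Corollary \ref{constant}, and construct the bundles $G_p$ on $Y$ with $\delta=1$. Given $\beta_0,\dots,\beta_n$, let $D$ be the complete local ring at the origin of the variety of complexes $K^{\beta_0}\to\cdots\to K^{\beta_n}$. On $\PP^n$ this is the versal deformation ring of $\bigoplus(\Omega^p)^{\beta_p}$, by [ES08]. In general we have the following.

\begin{corollary}
The ring $D$ is a retract of the versal deformation ring $R$ of the bundle $F_0=\bigoplus_pG_p^{\beta_p}$ on $Y$.
\end{corollary}

\begin{proof}
Let $B$ be the generic complex over $D$. The bundle $\FF(B)$ is a deformation of $F_0$, so it is induced by a map $R\to D$. The direct image of the versal bundle is represented by a minimal free complex over $R$ with ranks $\beta_p$, and a choice of bases defines a map $D\to R$.

The composite $D\to R\to D$ carries $B$ to a minimal complex that is quasi-isomorphic to $B$, and hence isomorphic to it. The entries of the differentials of $B$ form a basis of the cotangent space of $D$. So the composite is bijective on the cotangent space, and is therefore an automorphism.
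\end{proof}
\end{example}

\begin{example}[\bf Ulrich Bundles on Families of Curves]
A vector bundle $E$ on a projective curve is \emph{Ulrich} if $E(-1)$ has no cohomology. Ulrich sheaves on curves over a field were constructed in [ESW03], where they are used to express powers of Chow forms as determinants. Applying Corollary \ref{subquotient}(a) to $\sO_X(-1)$ gives an acyclic bundle of positive rank, and hence a relative version:

\begin{corollary}
Let $X\subset\PP^k_A$ be a flat family of geometrically integral curves. There is a vector bundle of positive rank on $X$ whose restriction to every fiber is Ulrich.\qed
\end{corollary}

No extension or localization of $A$ is needed. For instance, one may take $A=\ZZ$.
\end{example}

\begin{example}[\bf A Nonreduced Fiber]
Theorem \ref{all} can fail for a nonreduced Gorenstein curve over a field $K$. Let $X$ be the double structure on $\PP^1$ with structure sheaf $\sO\oplus\sO(3)$, where the second summand has square zero. The pullbacks of $\sO$ and $\sO(1)$ have Euler characteristics $5$ and $7$, so condition (a) holds. A nonzero vector bundle $F$ on $X$, with restriction $\overline F$ to $\PP^1$, lies in an exact sequence
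$$
0\to\overline F(3)\to F\to\overline F\to0.
$$
For every $j$ we have $h^0(\sO(j+3))+h^1(\sO(j))\ge3$. Thus $h^0(F)+h^1(F)\ge3$, and the complex $K$ is not the direct image of a vector bundle.
\end{example}

\begin{example}[\bf Kodaira Fibrations]
Corollary \ref{constant} does not extend to varying families over a complete base, even smooth ones with a section. Let $\pi\colon X\to S$ be a Kodaira fibration [Ko67]. This is a smooth family of curves of genus $g$ over a smooth complete complex curve, whose relative canonical class $K_\pi$ has $K_\pi^2>0$. A finite base change multiplies $K_\pi^2$ by its degree. So we may assume that $\pi$ has a section and that $K_\pi^2>24$.

\begin{proposition}
If $F$ is a bundle of rank $r>0$ on $X$ with no cohomology on the general fiber, then $R^1\pi_*F$ has length at least $rK_\pi^2/24$. In particular, for a point $s\in S$, the complex $\sO_S(-s)\to\sO_S$ in degrees $0$ and $1$ is not the direct image of a vector bundle.
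\end{proposition}

\begin{proof}
On the general fiber $F$ has slope $g-1$. It is semistable there, since a subbundle of greater slope would have a section. The relative Bogomolov inequality [Mo98] gives
$$
\Delta:=2rc_2(F)-(r-1)c_1(F)^2\ge0.
$$
The class $\xi=c_1(F)/r-K_\pi/2$ has degree $0$ on the fibers, so $\xi^2\le0$ by the Hodge Index Theorem. Since $\pi_*F=0$, Grothendieck--Riemann--Roch gives
$$
-\operatorname{length}R^1\pi_*F
={\rm ch}_2(F)-\frac{c_1(F)K_\pi}{2}+\frac{rK_\pi^2}{12}
=\frac{r\xi^2}{2}-\frac{\Delta}{2r}-\frac{rK_\pi^2}{24}.
$$
The right side is at most $-rK_\pi^2/24$.
\end{proof}
\end{example}

Over each affine open subset of $S$, the complex in the last example is a direct image, by Theorem \ref{all}. The obstruction is therefore global, and our methods say nothing about its extent.

\begin{question}
For a family of curves over a complete base, is there a numerical condition on a two-term complex of vector bundles that guarantees that it is the direct image of a vector bundle?
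\end{question}

\end{document}
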